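\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\rs}{\mathbb{P}^1}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Per}{\operatorname{Per}}
\renewcommand{\phi}{\varphi}

\title{Parabolic cycles and stability for families of Ahlfors island maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the bifurcation locus of any natural family of meromorphic functions is the closure of the set of parameters with a non-persistent parabolic cycle. No assumption is made on the singular values. The same holds for finite type maps, and for Ahlfors island maps whose domain has a boundary of packing dimension less than one; it fails for a map defined on the unit disk. For all Ahlfors island maps, we show that $J$-stability in the classical sense is equivalent to passivity of the singular values.
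\end{abstract}

\maketitle

\section{Introduction}

In a holomorphic family of rational maps, a bifurcation can be detected on the Julia set, on the critical orbits, or on the multipliers of the cycles. The theorem of Ma\~n\'e--Sad--Sullivan \cite{MSS} and Lyubich \cite{Lyu} says that these tests agree. It was extended to entire functions with finitely many singular values by Eremenko and Lyubich \cite{EL}, and to meromorphic functions with finitely many singular values by Astorg, Benini and Fagella \cite[Theorem E]{ABF1}.

In \cite{ABF2} the latter authors treat Epstein's Ahlfors island maps, a class containing every transcendental meromorphic function. They prove that the first two tests agree, for a strengthened notion of $J$-stability. On cycles they obtain one criterion, for finite type maps only: the periods of attracting cycles are locally bounded. The recent paper \cite{ABF3} gives much finer information near an active asymptotic value, provided among other things that it is isolated and has a quasidisk as a tract. To our knowledge the criterion by indifferent cycles has remained open for infinite singular sets, even for entire functions, and also for general finite type maps.

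Here we remove the strengthening from the definition of $J$-stability, prove the criterion by indifferent cycles in both cases, and show that it is false for Ahlfors island maps in general.

\begin{defi}[Ahlfors island maps, finite type maps]
Let $W$ be an open subset of a compact Riemann surface $X$, and let $f:W\to X$ be holomorphic and nowhere locally constant. We call $f$ an \emph{Ahlfors island map} if there is $N$ with the following property. Among any $N$ Jordan domains with disjoint closures, and for any open set $U$ meeting $\partial W$, one is the conformal image under $f$ of a domain compactly contained in $U\cap W$. If moreover the set $S(f)$ of singular values is finite, $f$ is of \emph{finite type}.
\end{defi}

This agrees with the usual definition of finite type maps \cite{Eps}. We always assume $\partial W\neq\varnothing$, the other case being classical.

\begin{defi}[Natural families, passivity]
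A holomorphic family $\{f_\la:W_\la\to X\}_{\la\in M}$ over a connected complex manifold is \emph{natural} if $f_\la=\phi_\la\circ f\circ\psi_\la^{-1}$, where $\phi_\la,\psi_\la$ are holomorphic motions of $X$ and $f=f_{\la_0}$ is the map at their basepoint. A singular value $v\in S(f)$ is \emph{passive} at $\la_1$ if, on some neighborhood of $\la_1$, either the maps $\la\mapsto f_\la^n(\phi_\la v)$ are all defined and form a normal family, or one of them takes its values in $X\setminus W_\la$.
\end{defi}

\begin{defi}[$J$-stability]\label{def:J}
The family is \emph{$J$-stable} at $\la_1$ if near $\la_1$ there is a holomorphic motion $h_\la$ of $J(f_{\la_1})$ onto $J(f_\la)$ which conjugates the dynamics. The other parameters form the \emph{bifurcation locus}.
\end{defi}

In \cite[Definition 1.6]{ABF2} the motion is also required to agree with $\phi_\la$ on singular values. This requirement is shown there to be redundant for finite type maps, and for meromorphic functions whose singular set has empty interior. It is shown to be independent of the choice of $\phi_\la$ when $\partial W$ is totally disconnected \cite[Propositions 1.7 and 1.8]{ABF2}. None of these hypotheses is needed.

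\begin{theo}[$J$-stability and passivity]\label{th:A}
Consider any natural family of Ahlfors island maps.
\begin{enumerate}
\item[(a)] The restriction of $\phi_\la$ to $S(f)$ depends only on the family $\{f_\la\}$. Every motion $h_\la$ as in Definition \ref{def:J}, based at $\la_0$, coincides with $\phi_\la$ on $S(f)\cap J(f)$.
\item[(b)] The family is $J$-stable at every point of an open set $U\subset M$ if and only if all singular values are passive at every point of $U$.
\end{enumerate}
\end{theo}

Let $\Per_n=\{(\la,z):f_\la^n(z)=z\}$. An indifferent cycle of period $n$ is \emph{persistent} if $(f_\la^n)'(z)$ is constant near the corresponding points of $\Per_n$. Our main result is the following.

\begin{theo}[$J$-stability and indifferent cycles]\label{th:B}
Consider a natural family of Ahlfors island maps and an open set $U\subset M$. Assume that the maps are of finite type, or that $\partial W_\la$ has packing dimension less than $1$ for $\la\in U$. Then the following are equivalent:
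\begin{enumerate}
\item the family is $J$-stable at every point of $U$;
\item all singular values are passive at every point of $U$;
\item $J(f_\la)$ depends continuously on $\la\in U$ in the Hausdorff topology;
\item for all $\la\in U$, every indifferent cycle of $f_\la$ is persistent;
\item for all $\la\in U$, every parabolic cycle of $f_\la$ is persistent.
\end{enumerate}
\end{theo}

Countable sets have packing dimension zero. So the theorem applies to \emph{every} natural family of transcendental entire or meromorphic functions.

With infinitely many singular values, stability need not be dense \cite{ABF1,ABF2}. What survives is a dichotomy of the kind known for polynomial automorphisms of $\C^2$ \cite{DL}.

\begin{coro}[Stability or infinitely many attractors]\label{cor:N}
Under the assumptions of Theorem \ref{th:B}, there is a dense $G_\delta$ subset of $U$ at each point of which either the family is $J$-stable or $f_\la$ has infinitely many attracting cycles.
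\end{coro}

For finite type maps this is the density theorem of \cite{ABF2}. One might hope that Theorem \ref{th:B} holds for all Ahlfors island maps. It already fails when $\partial W$ is a circle, so the bound on the dimension is sharp.

\begin{theo}[Bifurcations without indifferent cycles]\label{th:C}
There is an Ahlfors island map $f:\D\to\rs$, with values in $\C$, such that in the natural family $\{f+\la\}_{\la\in\C}$ all cycles are repelling for all $\la$, and no parameter is $J$-stable.
\end{theo}

We do not know whether packing dimension can be replaced by Hausdorff dimension in Theorem \ref{th:B}.

The substance of Theorem \ref{th:B} is the creation of a parabolic cycle from an active singular value. As in \cite{McM}, we close up an orbit by letting it spend a long time near a repelling cycle. This expansion must be compensated by contraction near the singular value, although there may be neither a critical point nor a logarithmic tract. For meromorphic functions, Rempe-Gillen and Sixsmith \cite{RS} proved that $f'$ is very small at some preimages of any neighborhood of a singular value. We use their disks of univalence and their idea of counting tracts, but our main source of contraction is a removability argument for the vector field $1/f'$. It does not suffice for tracts ending at an omitted value, as happens for all entire functions, because orbits must first be brought near that value at a small cost in derivative. For this we use a chain of disks like the one in Eremenko's construction of escaping points \cite{Ere}, or a quantitative Casorati--Weierstrass theorem.

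\section{Preliminaries}

We write $E=\partial W$ and assume $N\ge5$. Local computations are made in charts, and $D(z,r)$ is a round disk. The letters $C,c$ denote positive constants which may change from line to line.

\subsection{Singular values and islands}

A point belongs to the Fatou set if it has a neighborhood on which either all iterates are defined and form a normal family, or some iterate $f^n$, $n\geq0$, takes its values outside $\overline W$. Its complement $J(f)$ is completely invariant and contains $E$. It is perfect, and repelling cycles are dense in it (\cite{Eps}; see \cite[Section 2.2]{ABF2}).

By the island property, every neighborhood of a point of $E$ has dense image. In particular $f$ has no removable singularity. Fewer than $N$ values have finitely many preimages; these \emph{Picard exceptional values} are singular. Over a punctured disk around an isolated singular value $v$, each component of the preimage is a logarithmic tract or a punctured neighborhood of a preimage of $v$. So $v$ has a logarithmic tract if it is not a critical value, and also if it is Picard exceptional.

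\begin{lem}[Disks of univalence, {\cite[Section 2]{RS}}]\label{lem:RS}
Let $\Delta\subset X$ be a disk, and $V$ a component of $f^{-1}(\Delta)$ without critical points. If $f:V\to\Delta$ is not an isomorphism, there are a round disk $D\Subset\Delta$, a branch $g:D\to V$ of $f^{-1}$ and a point $s\in\partial D$ such that $g(w)\to E$ as $w\to s$.
\end{lem}

We call $(D,g,s)$ a \emph{disk of univalence}. If $E$ is totally disconnected, then $g(w)$ converges to a point of $E$ as $w\to s$, and every asymptotic path lands at a point of $E$.

\begin{lem}[Islands for the iterates]\label{lem:isl}
Let $\Omega$ be a domain meeting $J(f)$. Among any $N$ Jordan domains with disjoint closures, one is the conformal image of a subdomain of $\Omega$ under an iterate of $f$.
\end{lem}

\begin{proof}
If $f^n(z)\in E$ for some $z\in\Omega$, take an island very close to $f^n(z)$. It is simply connected and does not contain $f^n(z)$, so it lifts univalently under $f^n$. Otherwise all iterates map $\Omega$ into $W$ and do not form a normal family. Then $X=\rs$, and the five islands theorem for normal families \cite{Ber} applies.
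\end{proof}

\subsection{Holomorphic motions}

Any $\la_1$ can be made the basepoint by replacing $\phi_\la,\psi_\la$ with $\phi_\la\phi_{\la_1}^{-1},\psi_\la\psi_{\la_1}^{-1}$. We then keep the same letters for the transported points. When $M$ is a disk, the basepoint is $0$.

Let $M$ be a disk and let $\chi$ be $\phi$ or $\psi$. For small $\la$ and for $z\ne z'$ near a given point,
\begin{equation}\label{eq:motion}
|\chi_\la(z)-z|\le C|\la|,\qquad
\chi_\la(z)-\chi_\la(z')=(z-z')\exp O\Big(|\la|\log\frac1{|z-z'|}\Big).
\end{equation}
The first estimate is Schwarz's lemma. The second is the Borel--Carath\'eodory inequality for $\la\mapsto\log(\chi_\la(z)-\chi_\la(z'))$, whose real part is bounded above. Both then hold for $\chi_\la^{-1}$ too. Thus $\chi_\la^{\pm1}$ are H\"older, with exponents tending to $1$ as $\la\to0$. Also, at a point $p$, the map $\hat\chi_\la(Z)=\log(\chi_\la(p+e^Z)-\chi_\la(p))$ satisfies
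\begin{equation}\label{eq:hat}
\hat\chi_\la(Z)=Z+O(|\la|\,|\re Z|)\qquad(\re Z\to-\infty).
\end{equation}
Finally, if $\zeta:M\to X$ is holomorphic, then $\la\mapsto\chi_\la^{-1}(\zeta(\la))$ is constant or is locally a branched covering (\cite[Lemma 2.11]{ABF1}, as restated in \cite{ABF2}).

\subsection{Small sets}\label{sec:small}

Suppose that $E$ has packing dimension less than $a<1$. Then $E$ has zero length, so it is totally disconnected, disconnects no domain, and is removable for bounded holomorphic functions. Moreover $E$ is a countable union of compact sets of upper box dimension less than $a$ \cite[Chapter 3]{Fal}. By Baire's theorem, every non-empty locally closed subset of $E$ has a non-empty relatively open part of upper box dimension less than $a$.

If a compact set $F$ has upper box dimension less than $a$, its $t$-neighborhood has area $O(t^{2-a})$. Hence there are smooth functions $\vartheta_t$, equal to $0$ within distance $t$ of $F$ and to $1$ beyond distance $2t$, with
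\begin{equation}\label{eq:cut}
\int|\nabla\vartheta_t|\,dA\le Ct^{1-a}.
\end{equation}
In particular $F$ is removable for holomorphic functions $h=O(\dist(\cdot,F)^{-b})$ if $a+b<1$. Indeed $h\vartheta_t\to h$ and $\bar\partial(h\vartheta_t)\to0$ in $L^1$.

\subsection{Collisions}

A point $s\in X$ has a \emph{collision} at $\la_1$ if, for some $\ell\ge0$ and some repelling periodic point $\gamma(\la)$, the relation $f_\la^\ell(\phi_\la s)=\gamma(\la)$ holds at $\la_1$ but not identically near $\la_1$. For singular values this is a non-persistent Misiurewicz relation. By Hurwitz's theorem, the points having a collision form an open set.

Let $M$ be a disk and $\la_1=0$. Let $q$ be the period and $\rho(\la)$ the multiplier of $\gamma(\la)$. Let $\kappa_\la$ be a linearizing coordinate, which maps a neighborhood of $\gamma(\la)$ onto $\D$, and put
$$u(\la,w)=\kappa_\la(f_\la^\ell(w)).$$
The collision is \emph{regular} if $\la\mapsto u(\la,\phi_\la s)$ has a simple zero at $0$ and if, for some $k\ge1$, the function $u(\la,w)-u(\la,\phi_\la s)$ is $(w-\phi_\la s)^k$ times a non-vanishing function near $(0,s)$.

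\begin{lem}[Regular collisions]\label{lem:reg}
Let $M$ be a disk. If $s$ has a collision at $0$, then it has regular collisions at a sequence of non-zero parameters tending to $0$, and the maps $\la\mapsto f_\la^n(\phi_\la s)$ do not form a normal family near $0$.
\end{lem}

\begin{proof}
Choose a repelling periodic point $\gamma'\neq\gamma$ in the domain of $\kappa_0$, and consider the equation
$$\rho(\la)^nu(\la,\phi_\la s)=\kappa_\la(\gamma'(\la)).$$
Let $d$ be the order of $u(\la,\phi_\la s)$ at $0$, and put $\la=\rho(0)^{-n/d}\mu$. The equation converges to $c_1\mu^d=c_2$ with $c_1c_2\ne0$, so it has simple roots $\la_n\to0$, $\la_n\neq0$. At $\la_n$ we have $f_\la^{\ell+qn}(\phi_\la s)=\gamma'(\la)$, which excludes normality. The local degree of this iterate at $\phi_\la s$ is that of $f_\la^\ell$, which is constant for small $\la\ne0$. So these collisions are regular.
\end{proof}

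The next statement is a form of the Shooting Lemma of \cite{ABF1,ABF2}.

\begin{lem}\label{lem:shoot}
Let $M$ be a disk and $p\in E$. If $f_\la^n(\phi_\la s)=\psi_\la(p)$ at some parameter but not identically, then $s$ has a collision.
\end{lem}

\begin{proof}
Take this parameter as basepoint. The island property gives a repelling periodic point $\gamma$ and branches $g_i$ of $f^{-1}$ on a fixed neighborhood of $\gamma$, converging uniformly to $p$. The holomorphic functions $\psi_\la g_i\phi_\la^{-1}(\gamma(\la))$ converge to $\psi_\la(p)$. By Hurwitz's theorem, $f_\la^n(\phi_\la s)$ meets them at isolated parameters near $0$, and these are collisions.
\end{proof}

\subsection{Indifferent cycles}

\begin{lem}\label{lem:ind}
Suppose that $(f_\la^n)'(z)$ has modulus $1$ at a point of $\Per_n$ and is not constant near that point. Then arbitrarily near it there are points of $\Per_n$ which are attracting, points which are parabolic and non-persistent, and points at whose parameter $\la\mapsto J(f_\la)$ is discontinuous.
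\end{lem}

\begin{proof}
The derivative is non-constant on some holomorphic disk in $\Per_n$ through the point. On this disk it takes values in $\D$, roots of unity other than $1$, and Diophantine values of modulus one. In the last case the periodic point is in the Fatou set by Siegel's theorem, and is a limit of repelling points of nearby maps.
\end{proof}

\section{Stability and passivity: Proof of Theorem \ref{th:A}}

\begin{lem}[Motion of fibers]\label{lem:fib}
Let $U\subset M$ be a ball and $\zeta:U\to X$ holomorphic. The fiber $f_\la^{-1}(\zeta(\la))$ moves holomorphically over $U$ if and only if $A(\la)=\phi_\la^{-1}(\zeta(\la))$ is constant or omits $S(f)$.
\end{lem}

\begin{proof}
If $A$ is constant, $\psi_\la$ gives the motion. If $A$ omits $S(f)$, lift it by the covering $f$ and apply $\psi_\la$ to the lifts. The resulting sections are holomorphic by the implicit function theorem.

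Conversely, suppose that the fiber consists of disjoint holomorphic sections $z_i(\la)$ and that $A$ is not constant. Let $v=A(\la_1)$. On a suitable small disk $K$ through $\la_1$, the map $A$ is a branched covering onto a disk $\Delta\ni v$. Put $Z_i(\la)=\psi_\la^{-1}(z_i(\la))$. For each $\la$, the points $Z_i(\la)$ list $f^{-1}(A(\la))$ without repetition. Every path in $\Delta$ has the form $A(\la(t))$, and the paths $Z_i(\la(t))$ lift it from every possible starting point.

Next let $y=Z_i(\la_*)$ with $\la_*\in K$. Let $\la'\in K$ be close to $\la_*$, and let $Z_j(\la')$ be close to $y$. As $\la$ moves from $\la'$ to $\la_*$, the point $Z_j(\la)$ stays in the small component around $y$ of the preimage of a small disk around $f(y)$. Hence it ends at $y$, and $j=i$. So the values near $f(y)$ have only one preimage near $y$, and $y$ is not critical.

Thus $f:f^{-1}(\Delta)\to\Delta$ is a local homeomorphism with the path lifting property. It is a covering, and $v\notin S(f)$.
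\end{proof}

\begin{proof}[Proof of Theorem \ref{th:A}(a)]
Let $v\in S(f)$. If $\tilde\phi_\la,\tilde\psi_\la$ define the same family with the same basepoint, the fiber over $\tilde\phi_\la(v)$ moves holomorphically by $\tilde\psi_\la$. If $v\in J(f)$, the fiber over $h_\la(v)$ moves holomorphically by $h_\la$. By Lemma \ref{lem:fib}, $\phi_\la^{-1}\tilde\phi_\la(v)$ and $\phi_\la^{-1}h_\la(v)$ are constant near $\la_0$. The identity theorem concludes.
\end{proof}

Part (b) is contained in the next proposition. The use of backward orbits in its proof is taken from \cite{ABF2}.

\begin{prop}\label{prop:three}
On an open set $U\subset M$ the following are equivalent: {\rm(i)} $J$-stability at every point; {\rm(ii)} passivity of all singular values at every point; {\rm(iii)} no singular value has a collision.
\end{prop}

\begin{proof}
(i)$\Rightarrow$(ii). Work on a ball carrying the motion $h_\la$, and let $v\in S(f)$. By part (a), applied with any basepoint, either $\phi_\la v=h_\la(v)$ for all $\la$, or $\phi_\la v$ is in the Fatou set for all $\la$. In the first case the orbit is carried by $h_\la$, and $v$ is passive by the $\la$-lemma. In the second case the orbit never meets $\partial W_\la$. So either it leaves $\overline{W_\la}$ at a time independent of $\la$, or it is always defined and avoids three disjoint sections of $J(f_\la)$. Again $v$ is passive.

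(ii)$\Rightarrow$(iii) follows from Lemma \ref{lem:reg}, applied to a disk in $U$.

(iii)$\Rightarrow$(i). On a small ball, follow a finite union $\Gamma(\la)$ of repelling cycles with at least $N$ points. We claim that $\Gamma_n(\la)=f_\la^{-n}(\Gamma(\la))$ moves holomorphically. Assume this for some $n$. By Baire's theorem, every holomorphic germ with values in $\Gamma_n(\la)$ is one of the countably many sections of this motion. If a section $\zeta$ satisfies $\zeta(\la_1)=\phi_{\la_1}(v)$ with $v\in S(f)$, then $\phi_\la v\in\Gamma_n(\la)$ near $\la_1$ by (iii), and so $\zeta(\la)\equiv\phi_\la v$. Lemma \ref{lem:fib} therefore gives the claim for $n+1$.

These motions extend one another, and $\bigcup_n\Gamma_n(\la)$ is dense in $J(f_\la)$ by Lemma \ref{lem:isl}. The $\la$-lemma gives a motion of the Julia set. By Hurwitz's theorem, a limit of the sections above that meets $\psi_\la(p)$, with $p\in E$, coincides with it. So the motion respects the domains, and it is a conjugacy by continuity.
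\end{proof}

\section{Creation of parabolic cycles}\label{sec:par}

In this section $M$ is a disk and every parabolic cycle is assumed to be persistent. By Lemma \ref{lem:ind} this implies:
\begin{itemize}
\item[$(\ast)$] if a path in $\Per_n$ contains one repelling point, then all its points are repelling.
\end{itemize}
We say that \emph{the boundary is small} if $\partial W_\la$ has packing dimension less than $1$ for all $\la\in M$. Our goal is the following.

\begin{theo}\label{th:core}
If $f$ is of finite type or the boundary is small, then no singular value has a collision.
\end{theo}

Let $\PP$ be the finite set of Picard exceptional values $x$ of $f$ such that $\phi_\la(x)=\psi_\la(x)$ for all $\la$. A change of basepoint transports $\PP$ to the corresponding set for the new map.

\subsection{Closing an orbit}\label{sec:close}

Let $s$ have a regular collision at $0$. Restrict $\la$ to a disk so small that $\rho_0\le|\rho(\la)|\le\rho_0^2$ for some $\rho_0>1$. For $w$ near $s$, $\xi\in\D$ and large $n$, Rouch\'e's theorem gives a unique solution $\la=\Lambda_n(w,\xi)$ near $0$ of
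$$u(\la,\phi_\la w)=\rho(\la)^{-n}\xi .$$
At this parameter $f_\la^{\ell+qn}(\phi_\la w)=\kappa_\la^{-1}(\xi)$. The function $\Lambda_n$ is continuous, and holomorphic in $\xi$. Let $\Lambda_\infty(w)$ be the solution of $u(\la,\phi_\la w)=0$. By \eqref{eq:motion},
\begin{equation}\label{eq:Lam}
|\Lambda_n(w,\xi)-\Lambda_\infty(w')|\le C\big(|w-w'|^{0.9}+\rho_0^{-n}\big).
\end{equation}

\begin{lem}[Reaching a point outside $\PP$]\label{lem:gate}
Let $s$ have a collision and let $x\notin\PP$. Then $s$ has a regular collision, arbitrarily close to the given one, such that the following holds when it is taken as basepoint. For some $\ell'\geq0$, $j\ge1$ and some holomorphic $\xi_*(\la)\in\D$,
$$P(\la,\xi):=f_\la^{\ell'}(\kappa_\la^{-1}\xi)=\psi_\la(x)+(\xi-\xi_*(\la))^j\cdot(\text{a non-vanishing function})$$
near $(0,\xi_*(0))$.
\end{lem}

\begin{proof}
Since $x\notin\PP$, the point $\psi_\la(x)$ is Picard exceptional for $f_\la$ only for a discrete set of $\la$. By Lemma \ref{lem:reg}, move to a collision outside this set, and choose $N$ preimages of $x$ there. Near any sufficiently close but different parameter, they give rise to $N$ distinct holomorphic sections of $f_\la^{-1}(\psi_\la x)$, along which $f_\la$ has constant local degree. Move to a regular collision at such a parameter, and apply Lemma \ref{lem:isl} to the linearization domain and to small disks around these $N$ points.
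\end{proof}

\subsection{Singularities outside $\PP$}

\begin{prop}\label{prop:out}
Let $s\in S(f)$ have a collision.
\begin{enumerate}
\item[(a)] Every critical point in $f^{-1}(s)$ belongs to $\PP$.
\item[(b)] If the boundary is small, every asymptotic path over $s$ lands at a point of $\PP$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $x\notin\PP$ is such a critical point or landing point, and choose the basepoint by Lemma \ref{lem:gate}. Fix a small $\eps>0$; in case (b) we require $a+\eps/(1-\eps)<1$, with $a$ as in Section \ref{sec:small}. Let $B$ and $U$ be small disks around $x$ and $s$. Let $V$ be the component of $B\cap f^{-1}(U)$ containing $x$ in case (a), or a tail of the path in case (b).

\medskip
\textbf{Step 1.} There is $c>0$ such that
\begin{equation}\label{eq:hold}
\diam f(D(\zeta,r))\ge c\,r^{1+\eps}\qquad\text{whenever }D(\zeta,r)\subset V.
\end{equation}

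For $\zeta\in V$ put $w=f(\zeta)$, and consider the equation
$$P(\la,\xi)=\psi_\la(\zeta),\qquad\text{where }\la=\Lambda_n(w,\xi).$$
It is holomorphic in $\xi$, and close to $P(0,\xi)=x$ if $B,U$ are small and $n$ is large. So it has exactly $j$ roots near $\xi_*(0)$, and each root can be followed continuously along any path in $V$. A root makes $\phi_\la w$ periodic for $f_\la$, and the derivative of the return map is
$$\mu=\partial_wu(\la,\phi_\la w)\,\rho(\la)^n\,\partial_\xi P(\la,\xi)\,f_\la'(\psi_\la\zeta).$$
Fix a non-critical $\zeta_*\in V$ with $\zeta_*\ne x$ and $f(\zeta_*)\neq s$. At $\zeta_*$, the three factors other than $\rho(\la)^n$ are bounded away from $0$, uniformly in $n$ and in the root. Fix $n$ so large that $|\mu|>1$ for all roots at $\zeta_*$. By $(\ast)$, $|\mu|>1$ for all $\zeta\in V$. Hence for each $\zeta\in V$ there is a small $\la$ with $|f_\la'(\psi_\la\zeta)|\ge c$.

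Now $f_\la$ maps $\psi_\la(D(\zeta,r))$ onto $\phi_\la(f(D(\zeta,r)))$. Cauchy's inequality and \eqref{eq:motion} give \eqref{eq:hold}, provided $U$ was small and $n$ large enough in terms of $\eps$.

By \eqref{eq:hold}, $V$ contains no critical point. This proves (a), and we continue with (b).

\medskip
\textbf{Step 2.} Growth of $1/f'$.

Consider the straight segments, compactly contained in $U$, which have a lift to $V$ converging to a point of $E\cap B$. Let $E'$ be the closure in $B$ of the set of these endpoints. Fix compact sets in $B$ and in $U$, and let $z\in V$ be such that $z$ and $f(z)$ lie in them. Fix a small $R_0>0$. Let $R\le R_0$ be maximal such that the branch $g$ of $f^{-1}$ with $g(f(z))=z$ maps $D(f(z),R)$ into $V$.

Let $w$ be at distance $\varrho$ from the boundary of this disk. By Koebe's theorem, $g(D(w,\varrho))$ contains a disk of radius $\varrho|g'(w)|/4$. So \eqref{eq:hold} gives $|g'(w)|\le C\varrho^{-\eps}$. Hence $g$ extends continuously to the closed disk, and its image lies within $CR^{1-\eps}$ of $z$, thus inside $B$. If $R<R_0$, some boundary value of $g$ is not in $W$, since $V$ has no critical point; that value is in $E'$. Therefore
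\begin{equation}\label{eq:growth}
R=R_0\ \text{ or }\ \dist(z,E')\le CR^{1-\eps},\qquad\text{and}\qquad |f'(z)|^{-1}\le CR^{-\eps}.
\end{equation}
It follows that $x\in E'$. Otherwise $R=R_0$ along a tail of the asymptotic path, and this tail would lie in a compact subset of the image of a single branch $g$.

\medskip
\textbf{Step 3.} Removability.

By Section \ref{sec:small}, there is an endpoint $p$ of a lifted segment near which $E'$ has upper box dimension less than $a$. Choose a smooth function $\chi$ with compact support in $U$, equal to $1$ near the end of that segment. On $B\setminus E$ define
$$Q=\frac{\chi\circ f}{f'}\ \text{ on }V,\qquad Q=0\ \text{ elsewhere}.$$
Then $Q$ is smooth, and $\bar\partial Q=(\bar\partial\chi\circ f)\,\overline{f'}/f'$ on $V$, so $\bar\partial Q$ is bounded. Its Cauchy transform $T$ has modulus of continuity $O(t\log\frac1t)$, and $Q-T$ is holomorphic on $B\setminus E$. By \eqref{eq:growth}, $Q=O(\dist(\cdot,E')^{-\eps/(1-\eps)})$ near $p$. So near $p$ the function $Q-T$ extends first across $E\setminus E'$, where it is locally bounded, and then across $E'$, by Section \ref{sec:small}.

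There are points arbitrarily near $p$ which $f$ maps outside $U$, so $Q(p)=0$. Hence
$$|Q(z)|\le C|z-p|\log\frac1{|z-p|}.$$
Near its end, the lifted segment satisfies $|z'(t)|=|Q(z(t))|$ when the segment is traversed at unit speed. By the last inequality it cannot reach $p$ in finite time. This is a contradiction.
\end{proof}

\begin{coro}\label{cor:red}
If some singular value has a collision, then so does one which has a logarithmic tract or is not isolated in $S(f)$.
\end{coro}

\begin{proof}
An isolated singular value without logarithmic tract is the image of a critical point $x$. If it has a collision, then $x\in\PP$ by Proposition \ref{prop:out}. As $\phi_\la x=\psi_\la x$, the singular value $x$ has a collision too. Being Picard exceptional, $x$ has a logarithmic tract or is not isolated.
\end{proof}

\subsection{Finite type maps and isolated essential singularities}

\begin{prop}\label{prop:chain}
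A singular value $s$ has no collision in either of the following cases:
\begin{enumerate}
\item[(A)] $f$ is of finite type and $s$ has a logarithmic tract;
\item[(B)] there is a disk of univalence $(D,g,s)$ such that $g(w)\to x$ as $w\to s$, where $x\in\PP$ is an isolated point of $E$.
\end{enumerate}
\end{prop}

Fix $A\ge10$. A \emph{passage} from $p$ to $x$, with depths $(t',t)$, is a univalent map $\alpha$ on a disk $D(Z,4A)$ such that
$$f(p+e^{\alpha(\zeta)})=x+e^\zeta,\qquad \re Z=-t,\qquad\re\alpha(Z)=-t'.$$
We say that $p$ \emph{feeds} $x$ if, for every $A$, there is a sequence of passages with
\begin{equation}\label{eq:pass}
t'\to\infty,\qquad t/t'\to\infty,\qquad t^{-C}\le|\alpha'|\le\frac1{8A}.
\end{equation}
It does so \emph{at all depths} if every large number is within $1$ of one of these $t'$. There are two sources of passages.

\medskip
\emph{Logarithmic tracts.} Let $g$ parametrize a tract over $x$ by a left half-plane, with $f(g(\zeta))=x+e^\zeta$. Let $p\in E$ be an accumulation point of the ray $g(-t)$, $t\to+\infty$. Apply Koebe's theorems to a lift of $g$ to the universal cover of $X$, or, if $X=\rs$, in a coordinate where $g$ is bounded. When $t$ is large and $g(-t)$ is near $p$, they give
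$$t^{-C}\le|g'(-t)|\le C|g(-t)-p|/t,$$
and $g'$ is nearly constant on $D(-t,4A)$. So $\alpha=\log(g-p)$ satisfies \eqref{eq:pass}, with $t'=O(\log t)$. Thus $p$ feeds $x$, and it does so at all depths if the ray converges to $p$.

The accumulation set of the ray is transported by $\psi_\la$ under a small change of basepoint. Indeed, by \eqref{eq:hat} the old and new rays stay at bounded hyperbolic distance in the tract, and Koebe's theorem applies.

\medskip
\emph{Isolated singularities.} Let $x$ be isolated in $E$ and Picard exceptional. Then $X=\rs$ by Picard's theorem, and $F(z)=1/(f(x+1/z)-x)$ is holomorphic for large $|z|$, with an essential singularity at $\infty$. Let $z_r$ be a point of maximum modulus of $F$ on $|z|=r$, and put $t=\log|F(z_r)|$. We use the Wiman--Valiron theorem in the form of \cite[Sections 2 and 6]{BRS}: $t/\log r\to\infty$, and there is $\nu=\nu(r)\to\infty$ such that, for $r$ outside a set of finite logarithmic measure, $\nu\le t^2$ and
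$$F(z_re^\tau)\sim e^{\nu\tau}F(z_r)$$
uniformly for bounded $\nu\tau$. Inverting gives passages with $t'=\log r$ and $|\alpha'|\sim1/\nu$. So $x$ feeds itself at all depths.

\begin{proof}[Proof of Proposition \ref{prop:chain}]
Suppose that $s$ has a collision. We first define points $x_0,x_1,\dots$ such that $x_{i+1}$ feeds $x_i$.

In case (B), let $x_i=x$ for all $i$. In case (A), choose a logarithmic tract over each point of $\PP\cup\{s\}$, and let $x_0=s$. If the ray over $x_i$ accumulates at a point outside $\PP$, call this point $x_{i+1}$ and stop. Otherwise the ray converges to a point $x_{i+1}\in\PP$, and we continue.

The sequence is finite or eventually periodic. Take a regular collision of $s$ as basepoint; if the sequence is finite, choose it by Lemma \ref{lem:gate} applied to the last term.

\medskip
\textbf{Step 1.} For every $A\ge10$ there are arbitrarily large $t$ with the following property. There are a point $Z_0$ with $\re Z_0=-t$, an integer $m'$, and a holomorphic function $\beta:\{|\la|<c/t\}\times D(Z_0,3A)\to\D$, univalent in $Z$, such that
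\begin{equation}\label{eq:beta}
f_\la^{m'}\big(\kappa_\la^{-1}\beta(\la,Z)\big)=\phi_\la(x_0)+e^Z,\qquad b:=|\partial_Z\beta(0,Z_0)|=e^{-o(t)}.
\end{equation}

Consider passages $\alpha_1,\dots,\alpha_m$ which follow the sequence $(x_i)$ backwards and end at $x_0$. Let $\alpha_i$ have center $Z_i$ and depths $(t_i',t_i)$. Since all links but possibly the first are available at all depths, we can arrange that $|\alpha_{i+1}(Z_{i+1})-Z_i|\le4$, after adding multiples of $2\pi i$. If $t_1'$ is large then $t_{i+1}\ge2t_i$. Put $t=t_m$ and $Z_0=Z_m$; then $m\le\log_2t$.

By \eqref{eq:hat}, for $|\la|<c/t$ the map $\alpha_{i,\la}=\hat\psi_\la\circ\alpha_i\circ\hat\phi_\la^{-1}$ sends $D(Z_i,3A)$ injectively into $D(\alpha_i(Z_i),1)$. It is an inverse branch of $f_\la$ in logarithmic coordinates, hence holomorphic in both variables. The intermediate points lie in $\PP$, so these coordinates match from one passage to the next. Thus $\alpha_{1,\la}\circ\dots\circ\alpha_{m,\la}$ is an inverse branch of $f_\la^m$. At $\la=0$ its derivative is at least $t^{-Cm}=e^{-o(t)}$.

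It remains to pull back $D(\alpha_1(Z_1),1)$ into the linearization domain. If the sequence $(x_i)$ is finite, use a branch of the inverse of $P(\la,\cdot)$ from Lemma \ref{lem:gate}. In the logarithmic coordinate its derivative is at least $ce^{-t_1'}=e^{-o(t)}$, and we let $t_1'\to\infty$.

If the sequence is eventually periodic, first form an infinite chain of passages going around its cycle. The disks $D(\alpha_i(Z_i),2)$ project to Jordan domains in $X$ with disjoint closures. By Lemma \ref{lem:isl}, one of them has a univalent pull-back to the linearization domain. This pull-back persists on a smaller domain for small $\la$. Start the chain at this fixed domain, go around the cycle as many times as desired, and then proceed to $x_0$. This proves \eqref{eq:beta}.

\medskip
\textbf{Step 2.} An arc along which the contraction varies.

In case (A), let $D$ be a small round disk with $s\in\partial D$, and put
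$$G(w)=\log(w-s),\qquad G_\la=\hat\phi_\la\circ G\circ\phi_\la^{-1}.$$
In case (B), assume that the disk of univalence was taken small, and put
$$G=\log(g-x),\qquad G_\la=\hat\psi_\la\circ G\circ\phi_\la^{-1}.$$
The point $\phi_\la(x_0)+e^{G_\la(w)}$ equals $w$ in case (A), and is mapped to $w$ by $f_\la$ in case (B).

After the change of basepoint, $D$ is a quasidisk. So there is a curve $w(\sigma)$ in $D$ ending at $s$, parametrized by the arc length $\sigma$ to $s$, with $\dist(w(\sigma),\partial D)\ge c\sigma$ \cite[Chapter 5]{Pom}. As $e^G$ is injective, Koebe's theorem gives $|G'(w(\sigma))|\le C_0/\sigma$. Also $\re G(w(\sigma))\to-\infty$ as $\sigma\to0$.

Let $K$ be large, let $A$ be large in terms of $K$, and let $t\to\infty$ as in Step 1. Choose $\sigma_0$ with $\re G(w(\sigma_0))=-t$; then $\sigma_0\to0$ and $t=O(\log\frac1{\sigma_0})$. We may assume that $|G(w(\sigma_0))-Z_0|\le\pi$. Follow the curve towards $s$ until $G$ leaves $D(Z_0,A)$. The image of this arc has length at least $A-\pi$, and $\int_0^{\sigma_0}\sigma^{-0.9}d\sigma=10\sigma_0^{0.1}$. So on this arc the function $h(\sigma)=\sigma^{0.9}|G'(w(\sigma))|$ reaches the value $(A-\pi)\sigma_0^{-0.1}/10$. Let $\sigma_1$ be the largest $\sigma\leq\sigma_0$ at which it does so. Since $h(\sigma)\le C_0\sigma^{-0.1}$, we have $K\sigma_1\le\sigma_0$ for large $A$. Hence
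\begin{equation}\label{eq:var}
|G'(w(\sigma_1))|\ge\sigma_1^{-0.9},\qquad|G'(w(K\sigma_1))|\le K^{-0.9}|G'(w(\sigma_1))|.
\end{equation}
Let $I=w([\sigma_1,K\sigma_1])$. Then $G(I)\subset \overline{D(Z_0,A)}$, and $|G'|\ge c_K\sigma_1^{-0.9}$ on $I$ by Koebe's theorem.

\medskip
\textbf{Step 3.} Closing the orbit.

Let $w\in I$ and $|\la|\le\sigma_1^{1/2}$. By \eqref{eq:motion} and \eqref{eq:hat},
$$G_\la(\phi_\la w+y)=G(w+y)+O\big(\sigma_1^{1/2}\log\tfrac1{\sigma_1}\big)\qquad\text{for }|y|=c\sigma_1.$$
By Cauchy's inequality, $G_\la'(\phi_\la w)\sim G'(w)$. Next, $\partial_Z\beta(\la,Z)-\partial_Z\beta(0,Z)=O(|\la|t)=o(b)$ on $D(Z_0,A+1)$ by Schwarz's lemma, so $|\partial_Z\beta|\asymp b$ there by Koebe's theorem. Finally $|\partial_wu(\la,\phi_\la w)|\asymp|w-s|^{k-1}$, and $\rho(\la)^n\sim\rho(0)^n$ if $n=O(\log\frac1{\sigma_1})$.

Suppose that $n=O(\log\frac1{\sigma_1})$ and $|\rho(0)|^n\ge\sigma_1^{-0.8}$. By Rouch\'e's theorem, the equation
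$$u(\la,\phi_\la w)=\rho(\la)^{-n}\beta\big(\la,G_\la(\phi_\la w)\big)$$
has a unique root in $|\la|<\sigma_1^{1/2}$, and this root depends continuously on $w\in I$. It makes $\phi_\la w$ periodic, and the derivative $\mu$ of the return map satisfies
$$|\mu|\asymp\frac{|\rho(0)|^n\,|w-s|^{k-1}}{b\,|G'(w)|},$$
with constants independent of $K$. By \eqref{eq:var}, the right-hand side increases by a factor at least $cK^{0.9}$ from $w(\sigma_1)$ to $w(K\sigma_1)$. So for large $K$ we can choose $n$ such that $|\mu|<1$ at one end of $I$ and $|\mu|>1$ at the other. This $n$ satisfies both requirements, because $b=\sigma_1^{o(1)}$ and $c_K\sigma_1^{-0.9}\le|G'|\le C_0\sigma_1^{-1}$ on $I$. This contradicts $(\ast)$.
\end{proof}

\subsection{Exceptional points on an infinite boundary}

\begin{prop}\label{prop:cantor}
Suppose that the boundary is small and that $E$ is infinite. Let $v$ have a regular collision at $0$, and let $x\in\PP\cap E$. Then in a small enough neighborhood of $v$ there cannot be infinitely many disks of univalence $(D_i,g_i,s_i)$, with disjoint images $g_i(D_i)$, such that $g_i(w)\to x$ as $w\to s_i$.
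\end{prop}

\begin{proof}
Suppose that there are. Apply Lemma \ref{lem:isl} to small disks around $N$ points of $E$ outside the finite set $\PP\cup f^{-1}(x)$, and then Section \ref{sec:small}. This gives a disk $B$ such that:
\begin{itemize}
\item $\overline B$ is disjoint from $\PP\cup f^{-1}(x)$, and $\partial B\subset W$;
\item $F=E\cap B$ is non-empty and has upper box dimension less than $a<1$;
\item for small $\la$, a map $P(\la,\xi)=f_\la^{\ell'}(\kappa_\la^{-1}\xi)$ sends a fixed subdomain of $\D$ univalently onto a neighborhood of $\psi_\la(\overline B)$.
\end{itemize}
Let $Y$ be a neighborhood of $x$ disjoint from $f(\partial B)$. Put $\theta_\la=\phi_\la^{-1}\circ\psi_\la$, which fixes $x$. We restrict $\la$ to a disk on which $\phi_\la,\psi_\la,\theta_\la$ and their inverses are H\"older with exponent $0.9$. We shrink each $D_i$, keeping $s_i$ on its boundary, so that $\theta_\la(g_i(D_i))\subset Y$ for all these $\la$ and $g_i(D_i)$ lies in a chart at $x$. Only finitely many $i$ will be used.

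For $w\in D_i$, $y\in\overline B$ and large $n$, let $\la=L_n(w,y)$ be the unique small solution of
$$u(\la,\phi_\la w)=\rho(\la)^{-n}P(\la,\cdot)^{-1}(\psi_\la y),$$
and put $Z_n(w,y)=\theta_\la(g_i(w))$. Also put $Z_\infty(w)=\theta_{\Lambda_\infty(w)}(g_i(w))$. Each solution of
\begin{equation}\label{eq:per}
f(y)=Z_n(w,y),\qquad y\in B\setminus F,
\end{equation}
gives a periodic orbit $\psi_\la y\mapsto\psi_\la g_i(w)\mapsto\phi_\la w\mapsto\dots\mapsto\psi_\la y$. The derivative of the return map is
\begin{equation}\label{eq:mu}
\mu=(f_\la^2)'(\psi_\la y)\,\partial_wu\,\rho(\la)^n\,\partial_\xi P.
\end{equation}
We will show that these orbits are all repelling for large $n$, and then that some of them are attracting.

\medskip
\textbf{Step 1.} The points $Z_\infty(w)$ and $Z_n(w,p)$, for $p\in F$, have collisions.

Each of these functions of $w$ has the form $Z(w)=\theta_{L(w)}(g_i(w))$, where $L(w)$ solves $u(\la,\phi_\la w)=b(\la)$ for a fixed holomorphic function $b$. Let $z=Z(w_0)$. The function
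$$\Phi(\la)=u(\la,f_\la(\phi_\la z))-b(\la)$$
vanishes at $L(w_0)$. If it does not vanish identically nearby, then $z$ has a collision, by definition or by Lemma \ref{lem:shoot}.

Let $O$ be the set of $w\in D_i$ such that $Z(w)=z$ and $\Phi\equiv0$ near $L(w)$. It is closed in $D_i$ by the identity theorem. It is also open. Indeed, if $w\in O$, then near $L(w)$ the map $\omega(\la)=f(\theta_\la^{-1}z)$ satisfies $L(\omega(\la))=\la$ and $g_i(\omega(\la))=\theta_\la^{-1}z$. So $\omega$ is injective, hence open, and its values lie in $O$. But $Z(w)\to x\ne z$ as $w\to s_i$, so $O\neq D_i$. Therefore $O$ is empty, as required.

\medskip
\textbf{Step 2.} For large $n$, all solutions of \eqref{eq:per} are repelling.

Fix $w_*\in D_i\setminus\{v\}$. By Step 1, all points of some disk $\Delta\subset Y$ around $Z_\infty(w_*)$ have collisions. A component of $f^{-1}(\Delta)$ which meets $B$ is contained in $B$. As $\overline B\cap\PP=\varnothing$, Proposition \ref{prop:out} and Lemma \ref{lem:RS} show that it is mapped isomorphically onto $\Delta$. The corresponding inverse branches of $f_\la$ on $\phi_\la(\Delta)$ are uniformly bounded. Since $Z_n(w_*,y)\to Z_\infty(w_*)$ uniformly in $y$, Cauchy's inequality gives $|f_\la'(\psi_\la y)|\ge c$ for all solutions with $w=w_*$ and $n$ large. By \eqref{eq:mu}, these solutions are all repelling for large $n$.

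By $(\ast)$, it remains to show that every solution can be continued along every path $w(t)$ in $D_i$. For fixed $w$, use $\xi$ as the unknown, with $\la=\Lambda_n(w,\xi)$ and $y=\psi_\la^{-1}P(\la,\xi)$. This is a homeomorphic change of variable, and \eqref{eq:per} becomes the holomorphic equation
$$f_\la(P(\la,\xi))=\psi_\la(g_i(w)).$$
Its roots are isolated, because $B\setminus F$ is connected and there is no solution near $\partial B$. So roots can be continued locally, and a continuation can only stop, at a time $t_*$, if $y(t)$ converges to a point $p\in F$. Then $y(t)$ is an asymptotic path over $Z_n(w(t_*),p)$ which lands at $p\notin\PP$. This contradicts Step 1 and Proposition \ref{prop:out}(b).

\medskip
\textbf{Step 3.} Strong contraction at every scale.

By the Riemann--Roch theorem there are $d\geq1$ and meromorphic functions $H_z$ on $X$, depending holomorphically on $z$ near $x$, such that the only pole of $H_z$ is at $z$ and has order $d$. (On $\rs$, take $H_z(\zeta)=1/(\zeta-z)$.) Choose a small $\eta>0$ and then a large $\tau$ so that, with $\eta'=(2d+1)\eta/(1-a)$,
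\begin{equation}\label{eq:const}
\tau\eta>1,\qquad 48/\tau+2\eta'+2\eta<1/20.
\end{equation}
Keep $I>4\pi\tau$ of the disks $D_i$, and use a coordinate in which $x=0$.

Follow the radius of $D_i$ towards $s_i$. Let $w_i(r)$ be its first point with $|g_i|=r$, and let $d_i(r)$ be the distance from $g_i(w_i(r))$ to $\partial g_i(D_i)$. The domains $g_i(D_i)$ are disjoint and omit $0$, so $\sum_id_i(r)\le\pi r$. Koebe's theorem gives, for a fixed small $r_0$,
$$\sum_i\log\frac1{|w_i(\delta)-s_i|}\ge\int_\delta^{r_0}\sum_i\frac{dr}{4d_i(r)}-C\ge\frac{I^2}{4\pi}\log\frac1\delta-C.$$
So for $\delta=2^{-m}$ with $m$ large, there is $i=i(m)$ with $|w_i(\delta)-s_i|\le\delta^\tau$.

Beyond $w_i(\delta)$, the image of the radius crosses the annulus $\delta/2\le|z|\le\delta$. Since $\int_0^{\delta^\tau}\sigma^{\eta-1}d\sigma<\delta/2$, the radius contains a point $w_m$ such that
$$\sigma_m:=|w_m-s_i|\le\delta^\tau,\qquad\delta/2\le|g_i(w_m)|\le\delta,\qquad|g_i'(w_m)|\ge\sigma_m^{\eta-1}.$$
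Put $D_m'=D(w_m,\sigma_m/2)$, $\la_m=\Lambda_\infty(s_i)$ and $z_m=\theta_{\la_m}(g_i(w_m))$. By Koebe's theorem and H\"older continuity, for large $m$,
\begin{equation}\label{eq:spot}
\theta_{\la_m}(g_i(D_m'))\supset D(z_m,4\sigma_m^{2\eta}),\qquad\delta^2\le|z_m|\le\delta^{1/2}.
\end{equation}

\medskip
\textbf{Step 4.} For infinitely many $m$ there is $y_m$ such that $D(y_m,\sigma_m^{1/20})\subset B\setminus F$ and
\begin{equation}\label{eq:hit}
f\big(D(y_m,\sigma_m^{1/20})\big)\subset D(z_m,2\sigma_m^{2\eta}).
\end{equation}

Let $r_m$ be the supremum of $\dist(y,F)$ over the points $y\in B\setminus F$ with $f(y)\in D(z_m,\sigma_m^{2\eta})$. Then $r_m\to0$, because $f$ omits $x$ on $\overline B\setminus F$. We claim that $r_m\ge\sigma_m^{\eta'}$ for large $m$.

If not, then for infinitely many $m$ the function $H_{z_m}\circ f$ is holomorphic and $O(\sigma_m^{-2d\eta})$ at distance at least $\sigma_m^{\eta'}$ from $F$. Stokes' formula and \eqref{eq:cut} give, for every polynomial $\pi$,
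$$\oint_{\partial B}\pi(y)H_{z_m}(f(y))\,dy=O\big(\sigma_m^{-2d\eta+\eta'(1-a)}\big)=O(\sigma_m^\eta).$$
In the limit, all these integrals vanish for $H_x\circ f$. So $H_x\circ f$ extends holomorphically from $\partial B$ to $B$, and by the identity theorem it is bounded on $B\setminus F$. This is impossible, since $f(B\setminus F)$ is dense in $X$. The claim is proved.

Let $T_m=\sup_{l\ge m}r_l$. Then $T_m-T_{m+1}\ge\sigma_m^{2\eta'}$ for infinitely many $m$. Otherwise $T_m\le\sum_{l\ge m}\sigma_l^{2\eta'}$ for all large $m$. Choosing a large $m$ with $2^m\sigma_m\ge2^l\sigma_l$ for all $l\ge m$, we would get $r_m\le C\sigma_m^{2\eta'}$, against the claim.

For such an $m$, put $r=\sigma_m^{2\eta'}/2$. There is $y_m$ with $f(y_m)\in D(z_m,\sigma_m^{2\eta})$ and $\dist(y_m,F)>T_{m+1}+r$. On $D(y_m,r)$ the map $f$ omits $x$, $z_{m+1}$ and $z_{8m}$. By \eqref{eq:spot}, the mutual distances of these points are at least $\delta^{16}$. If $X=\rs$, the M\"obius map sending $0,1,\infty$ to them has spherical Lipschitz constant $O(\delta^{-48})$. If $X\neq\rs$, then $X\setminus\{x\}$ is already hyperbolic. In both cases the Schwarz--Pick lemma bounds the derivative of $f$ on $D(y_m,r/2)$ by $C\delta^{-48}/r$. Since $\delta\ge\sigma_m^{1/\tau}$, \eqref{eq:hit} follows from \eqref{eq:const}.

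\medskip
\textbf{Step 5.} An attracting solution.

Take a large $m$ as in Step 4, write $\sigma=\sigma_m$, and choose $n$ with $\rho_0^n\asymp\sigma^{-1/4}$. For $w\in\overline{D_m'}$, the parameter $\la=L_n(w,y_m)$ is within $C\sigma^{1/4}$ of $\la_m$ by \eqref{eq:Lam}. So $\theta_\la$ is within $\sigma^{1/5}$ of $\theta_{\la_m}$. By \eqref{eq:spot} and the homotopy invariance of the degree, the disk $D(z_m,3\sigma^{2\eta})$ is contained in $Z_n(D_m',y_m)$, and also in $\theta_\la(g_i(D_m'))$ for each of these $\la$.

The first inclusion gives a solution $(w,y_m)$ of \eqref{eq:per}. At its parameter, the second inclusion and \eqref{eq:hit} show that $f_\la^2$ maps $D(\psi_\la y_m,\sigma^{1/10})$ into $\phi_\la(D_m')$. This set has diameter $O(\sigma^{0.9})$. Since $|\rho(\la)|^n\le C\sigma^{-1/2}$, formula \eqref{eq:mu} gives $|\mu|\le C\sigma^{0.3}<1$. This contradicts Step 2.
\end{proof}

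\begin{proof}[Proof of Theorem \ref{th:core}]
Suppose that a singular value $v$ has a collision. By Corollary \ref{cor:red}, we may assume that $v$ has a logarithmic tract or is not isolated in $S(f)$. For finite type maps this contradicts Proposition \ref{prop:chain}(A).

Now let the boundary be small, and take a regular collision of $v$ as basepoint. All points near $v$ have collisions. In any neighborhood of $v$ there are infinitely many disks of univalence with disjoint images. If $v$ has a logarithmic tract, take the inverse branches into the tract on a disk having $v$ on its boundary. Otherwise take disjoint disks around infinitely many singular values near $v$, avoiding $f(\PP\cap W)$. They contain no critical values by Proposition \ref{prop:out}(a), so Lemma \ref{lem:RS} applies to each.

By Proposition \ref{prop:out}(b), these branches end at points of $\PP$, so infinitely many end at the same $x\in\PP\cap E$. If $x$ is isolated in $E$, this contradicts Proposition \ref{prop:chain}(B). If not, $E$ is infinite, and this contradicts Proposition \ref{prop:cantor}.
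\end{proof}

\section{Stability and cycles: Proof of Theorem \ref{th:B}}

\begin{proof}[Proof of Theorem \ref{th:B}]
$(1)\Leftrightarrow(2)$ is Theorem \ref{th:A}(b). The implication $(1)\Rightarrow(3)$ holds because holomorphic motions are jointly continuous. Lemma \ref{lem:ind} gives $(3)\Rightarrow(4)$, and $(4)\Rightarrow(5)$ is trivial.

Assume (5). If a singular value had a collision in $U$, it would have one in the restriction of the family to some disk in $U$. Parabolic cycles are persistent in this restriction too, so Theorem \ref{th:core} would be contradicted. Hence (1) holds by Proposition \ref{prop:three}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:N}]
Let $O_k$ be the open set of $\la\in U$ which are $J$-stable or have at least $k$ attracting cycles. We show by induction that it is dense. Let $U'\subset U$ be a non-empty open set without $J$-stable parameters. By induction we may shrink $U'$ so that $k-1$ attracting cycles can be followed over it. By Theorem \ref{th:B}, some parameter in $U'$ has a non-persistent parabolic cycle. Lemma \ref{lem:ind} then gives a further attracting cycle at a nearby parameter. The required set is $\bigcap_kO_k$.
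\end{proof}

\section{Bifurcations without indifferent cycles: Proof of Theorem \ref{th:C}}

As in the work of Rempe and Rippon \cite{RR}, we obtain the island property from non-normality at the boundary. Let $\mathcal F$ be the set of holomorphic $f:\D\to\C$ with $|f'|\ge2$. It is a complete metric space for locally uniform convergence. It contains $f(rz)/r$ whenever $f\in\mathcal F$ and $0<r<1$. We write $f^\#$ for the spherical derivative.

\begin{lem}\label{lem:gen1}
A generic $f\in\mathcal F$ is an Ahlfors island map.
\end{lem}

\begin{proof}
Let $\Delta$ be a disk meeting $\partial\D$, and let $m\geq1$. The set of $f\in\mathcal F$ with $(1-|z|)f^\#(z)>m$ for some $z\in\Delta\cap\D$ is open. To see that it is dense, we may start from an $f\in\mathcal F$ which is holomorphic near $\overline\D$. Take $p\in\Delta\cap\partial\D$ and put
$$f_\eps(z)=f(0)+\int_0^zf'(\zeta)\exp\Big(\eps\,\frac{p+\zeta}{p-\zeta}\Big)d\zeta .$$
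Then $f_\eps\in\mathcal F$, and $f_\eps\to f$ as $\eps\to0^+$. Along the radius to $p$, $f_\eps$ tends to $\infty$. Along each horocycle at $p$ its derivative is bounded, so it has a finite limit at $p$. By the Lehto--Virtanen theorem \cite{LV}, an asymptotic value of a normal function is an angular limit. Hence $f_\eps$ is not normal in any horodisk at $p$, and $(1-|z|)f_\eps^\#(z)$ is unbounded on $\Delta\cap\D$.

By Baire's theorem, for generic $f$ the function $(1-|z|)f^\#(z)$ is unbounded near every point of $\partial\D$. The maps $\zeta\mapsto f(z+(1-|z|)\zeta/2)$, for $z$ near such a point, then fail to form a normal family on $\D$. The five islands theorem \cite{Ber} gives the island property with $N=5$.
\end{proof}

\begin{lem}\label{lem:gen2}
A generic $f\in\mathcal F$ satisfies $S(f)=\rs$.
\end{lem}

\begin{proof}
Fix a disk $D(w,2r)\subset\C$. Let $O$ be the open set of $f\in\mathcal F$ such that, for some $z$,
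$$|f(z)-w|<r\qquad\text{and}\qquad(1-|z|^2)|f'(z)|<r.$$
By the Schwarz--Pick lemma, the inverse branch at $z$ does not extend to $D(f(z),r)$. So every $f\in O$ has a singular value in $D(w,2r)$.

If $f\in\mathcal F$ is an Ahlfors island map, there are points $z_n$ with $r_n=|z_n|\to1$ and $|f(z_n)-w|<r/2$. The maps $f(r_nz)/r_n$ converge to $f$ and are holomorphic near $\overline\D$. For large $n$ they take a value in $D(w,r)$ on $\partial\D$, so they belong to $O$. By Lemma \ref{lem:gen1}, $O$ is dense. Now intersect over a countable base of disks.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:C}]
Take $f\in\mathcal F$ satisfying both lemmas, and let $f_\la=f+\la$. This family is natural, with $\phi_\la(z)=z+\la$ and $\psi_\la=\mathrm{id}$. Every cycle of period $n$ has a multiplier of modulus at least $2^n$.

Given $\la_1\in\C$, the point $v=1-\la_1$ is a singular value of $f$. In every neighborhood of $\la_1$, the point $\phi_\la v$ lies inside $\D$ for some parameters and outside for others. So $v$ is not passive at $\la_1$. By Theorem \ref{th:A}(b), the family is not $J$-stable on any open set.
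\end{proof}

\end{document}
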